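# ON NON-UNIQUENESS IN THE INVERSE BACKSCATTERING PROBLEM FOR RIEMANNIAN METRICS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inverse backscattering problem asks whether a compactly supported medium is determined by the waves it returns toward the source, known for all frequencies and all directions. For potentials and isotropic sound speeds, several partial uniqueness theorems are available. We show that for Riemannian metrics on $\mathbb R^n$ the answer is *negative* in every dimension $n\ge3$, even among smooth metrics that are Euclidean outside a ball and arbitrarily close to the Euclidean one. For $n\ge8$ the metrics can be chosen non-isometric, and for $n\ge12$ we construct a continuous family of pairwise non-isometric metrics with the same backscattering. These metrics also share the forward amplitude, the scattering phase and the diagonal of the heat kernel. We explain why the construction does not apply to scalar coefficients and list some remaining questions.

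## 1. Introduction

Let $g$ be a smooth Riemannian metric on $\mathbb R^n$ that is Euclidean outside a compact set. For $k>0$ and $\omega\in S^{n-1}$, the problem

$$\Delta_gu+k^2u=0,\qquad u(p)=e^{ik\omega\cdot p}+v(p),\tag{1}$$

where $v$ is outgoing (satisfies the Sommerfeld radiation condition), has a unique solution. Moreover,

$$v(p)=|p|^{-\frac{n-1}2}e^{ik|p|}\Big(A_g\big(k,p/|p|,\omega\big)+O(|p|^{-1})\Big),\qquad |p|\to\infty,\tag{2}$$

uniformly in $p/|p|$, and the scattering amplitude $A_g(k,\theta,\omega)$ is smooth in $\theta$ and $\omega$ (see, e.g., [3, Ch. 4]).

Two metrics are called *equivalent* if one is the pull-back of the other by a diffeomorphism that is the identity outside a compact set. Equivalent metrics have the same amplitude. Conversely, the boundary control method [1] shows that the complete amplitude determines the equivalence class.

In radar and sonar measurements, the source and the receiver are at the same place, so only $\theta=-\omega$ is observed. This leads to the following problem.

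**Inverse Problem 1.** Given $A_g(k,-\omega,\omega)$ for all $k>0$ and $\omega\in S^{n-1}$, find $g$ up to equivalence.

Backscattering has mostly been studied for a scalar unknown. For the Schrödinger equation, local invertibility near generic potentials and generic uniqueness were established in [4, 11, 15]. Uniqueness for potentials whose difference has controlled angular derivatives was proved in [13]. For conformally Euclidean metrics, that is, for isotropic sound speeds, uniqueness holds near a constant speed [16, 18]. Exact ambiguities are known for equations of other types. Reciprocity makes backscattering insensitive to the sign of a magnetic field, and a spherically symmetric electromagnetic body with equal permittivity and permeability does not backscatter at all [10, 19].

For general metrics, we know of neither a uniqueness theorem nor a counterexample for Inverse Problem 1. When $n\ge3$, a count of unknown functions suggests non-uniqueness. This count concerns only the linearized problem, and it does not produce two compactly supported perturbations whose data agree exactly at every frequency.

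The closest earlier results are those of Gordon and Perry [7] and of Gordon, Perry and Schueth [8]. They constructed continuous families of non-isometric metrics on $\mathbb R^n$ with unitarily equivalent scattering matrices, and hence with the same scattering phase and poles. Unitary equivalence, however, mixes different directions and does not compare the amplitudes at a given pair $(-\omega,\omega)$. On the positive side, Oksanen, Rakesh and Salo [12] showed that finitely many plane waves, observed in all directions, distinguish the Euclidean metric from all inequivalent ones.

In this paper, we show that the solution of Inverse Problem 1 is not unique for any $n\ge3$. In particular, the local uniqueness theorems of [16, 18] do not extend to anisotropic media. Our first examples come from a mirror symmetry, which is a geometric counterpart of reversing a magnetic field. In higher dimensions we obtain metrics that are not related by any isometry.

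For the latter we use the torus action method of Gordon [6] and Schueth [14], brought into scattering theory in [7, 8]. We combine it with Clifford modules [9], which entered spectral geometry in the work of Gordon [5] and Szabó [17]. The new point is that the maps intertwining the Fourier components of the two Laplacians can be chosen to *fix any prescribed direction*. This turns unitary equivalence into pointwise equality of the data.

Section 2 contains the constructions, the main results (Theorems 1 and 2) and some open questions (Remark 1). The proofs are given in Section 3, which ends with a discussion of scalar coefficients (Remark 2).

## 2. The main results

Write $\mathbb R^n=\mathbb R^m\times\mathbb C^d$ and $p=(w,z)$, where $z_\nu=r_\nu e^{i\varphi_\nu}$. Let $\lambda=(\lambda_1,\dots,\lambda_d)$ be real 1-forms

$$\lambda_\nu=\sum_{a=1}^m\lambda_{\nu a}(w,r_1,\dots,r_d)\,dw_a$$

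with smooth coefficients, compactly supported in the set where all $r_\nu>0$. Then

$$g[\lambda]=|dw|^2+\sum_{\nu=1}^d\Big(dr_\nu^2+r_\nu^2(d\varphi_\nu+\lambda_\nu)^2\Big)\tag{3}$$

is a smooth metric on $\mathbb R^n$. It is Euclidean outside the support of $\lambda$, and $g[\varepsilon\lambda]$ tends to the Euclidean metric in $C^\infty$ as $\varepsilon\to0$.

Denote by $H_g(s,p,q)$ the kernel of $e^{s\Delta_g}$. Its diagonal determines the spectral measure of $\Delta_g$ at each point, and so encodes the echo recorded at the position of a point source.

**Theorem 1.** *Let $n\ge3$, $d=1$, $m=n-2$ and $d\lambda_1\not\equiv0$. Then $g=g[\lambda]$ and $g'=g[-\lambda]$ are not equivalent, although*

$$A_g(k,\pm\omega,\omega)=A_{g'}(k,\pm\omega,\omega),\qquad H_g(s,p,p)=H_{g'}(s,p,p)$$

*for all $k,s>0$, $\omega\in S^{n-1}$ and $p\in\mathbb R^n$.*

For example, one may take $\lambda_1=f(w,r_1)\,dw_1$ with any nonzero real $f\in C_0^\infty(\mathbb R^{m}\times(0,\infty))$. The two metrics of Theorem 1 are mirror images of each other. The next construction is free of this restriction.

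Let $n\ge8$, $d=2$ and $m=n-4$. Let $\mathbb H$ be the quaternions with units $\mathbf i,\mathbf j$, and identify the span of $1$ and $\mathbf i$ with $\mathbb C$. We choose a number $N$, a parameter set $I$, a space $V$ and a real-linear map $J$ from $V$ to real $N\times N$ matrices as follows.

- If $8\le n\le11$, put $N=4$, $I=\{-1,1\}$ and $V=\mathbb C$. On $\mathbb R^4=\mathbb H$, define $J(a+b\mathbf i)x=(a\mathbf i+b\mathbf j)x$.
- If $n\ge12$, put $N=8$, $I=[-1,1]$ and $V=\mathbb H$. On $\mathbb R^8=\mathbb H^2$, define $J(q)(x',x'')=(qx'',-\bar qx')$.

In both cases $J(q)^T=-J(q)$ and $J(q)^2=-|q|^2\,\mathrm{Id}$. Polarization gives

$$J(q)J(q')+J(q')J(q)=-2\langle q,q'\rangle\,\mathrm{Id},\qquad \langle J(q)x,J(q')x\rangle=\langle q,q'\rangle|x|^2.\tag{4}$$

Write $w=(x,y)\in\mathbb R^N\times\mathbb R^{m-N}$ and put $\sigma(q)=\langle J(q)x,dx\rangle$.

Fix $\varepsilon>0$. Let $\chi(w)$ be a smooth radial function that is positive for $|w|<1$ and zero otherwise. Let $\beta\in C^\infty(\mathbb R)$ be positive on $(0,1)$, zero elsewhere, and equal to $1$ near $1/2$. Put

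$$h(r_1,r_2)=\beta(r_1-2)\,\beta(r_2-4)\,(r_1+r_2\mathbf i),\qquad \tau_\alpha=1+\alpha\mathbf i+\sqrt{1-\alpha^2}\,\mathbf j\in V,\quad\alpha\in I.$$

Consider the metrics $g_\alpha=g[\lambda^\alpha]$, where

$$\lambda^\alpha_1=\varepsilon\chi\,\sigma(h),\qquad\lambda_2^\alpha=\varepsilon\chi\,\sigma(\tau_\alpha h).\tag{5}$$

**Theorem 2.** *The metrics $g_\alpha$, $\alpha\in I$, are pairwise non-isometric. Nevertheless, the following hold.*

*(i) The value $A_{g_\alpha}(k,\theta,\omega)$ does not depend on $\alpha$ whenever the $x$-components of $\theta$ and $\omega$ are linearly dependent. In particular, the backscattering and forward amplitudes do not depend on $\alpha$, for all $k$ and $\omega$.*

*(ii) The value $H_{g_\alpha}(s,p,p)$ does not depend on $\alpha$, for all $s>0$ and $p\in\mathbb R^n$.*

*(iii) The integral operators on $L^2(S^{n-1})$ with kernels $A_{g_\alpha}(k,\cdot,\cdot)$ are conjugate to each other by unitary operators independent of $k$. Hence the scattering phase and the scattering poles do not depend on $\alpha$.*

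Thus, for $n\ge12$, a metric can be deformed non-trivially, arbitrarily close to the Euclidean one, with no effect on any of these data.

Adding the complete far-field patterns for the $2n$ coordinate directions of incidence does not restore uniqueness either. Each such direction has $x=0$ or $z=0$. The first case is covered by (i). In the second, the wave is not scattered at all, by formula (6) below.

**Remark 1.** Our results leave three questions open. The first is whether Inverse Problem 1 has a unique solution for $n=2$. The second is whether there are non-isometric metrics with the same backscattering for $3\le n\le7$, and continuous families of them for $n\le11$. Finally, all our examples have continuous symmetry groups, and it would be interesting to know whether such symmetry is necessary.

## 3. Proof of Theorems 1 and 2

The fields $K_\nu=\partial/\partial\varphi_\nu$ are Killing fields of the metric (3), with $|K_\nu|=r_\nu$. The 1-forms dual to them are $r_\nu^2(d\varphi_\nu+\lambda_\nu)$. The Riemannian volume of (3) is Lebesgue measure. The fields

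$$X_a=\partial_{w_a}-\sum_\nu\lambda_{\nu a}K_\nu$$

are divergence free, and together with the Cartesian coordinate fields of $\mathbb C^d$ they form an orthonormal frame. Therefore $\Delta_{g[\lambda]}=\sum_aX_a^2+\Delta_z$.

For $\mu\in\mathbb Z^d$, put

$$P_\mu u(w,z)=\frac1{(2\pi)^d}\int_{[0,2\pi]^d}e^{-i\mu\cdot\psi}\,u(w,e^{i\psi_1}z_1,\dots,e^{i\psi_d}z_d)\,d\psi.$$

These projections commute with $\Delta_{g[\lambda]}$, and they also act on functions on $S^{n-1}$. If $u=P_\mu u$, then $K_\nu u=i\mu_\nu u$, whence

$$\Delta_{g[\lambda]}u=\sum_{a=1}^m\big(\partial_{w_a}-i(\mu\cdot\lambda)_a\big)^2u+\Delta_zu,\qquad\mu\cdot\lambda:=\sum_\nu\mu_\nu\lambda_\nu.\tag{6}$$

We repeatedly use two standard facts. An outgoing solution of $\Delta_gv+k^2v=0$ in $\mathbb R^n$ vanishes identically; this is the uniqueness in (1). Two Killing fields on a connected manifold that agree on a non-empty open set agree everywhere.

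**Proof of Theorem 1.** Omit the index $\nu=1$. For real $\gamma$, the reflection $R_\gamma(w,z)=(w,e^{2i\gamma}\bar z)$ preserves $w$ and $r$ and reverses $d\varphi$. Hence $R_\gamma^*g=g'$, and so

$$A_{g'}(k,\theta,\omega)=A_g(k,R_\gamma\theta,R_\gamma\omega),\qquad H_{g'}(s,p,p)=H_g(s,R_\gamma p,R_\gamma p).$$

Every vector of $\mathbb R^n$ is fixed by some $R_\gamma$. Choosing $\gamma$ according to $\omega$ or $p$ gives the required equalities.

Suppose that $\Phi^*g'=g$, where $\Phi$ is the identity outside a compact set. The Killing fields $\Phi_*K$ and $K$ of $g'$ agree near infinity, so $\Phi_*K=K$. Comparing their lengths and their dual forms, we get

$$r\circ\Phi=r,\qquad\Phi^*(d\varphi-\lambda)=d\varphi+\lambda\quad\text{for }r>0.\tag{7}$$

By (6) with $\mu=0$, each $w_a$ is harmonic for both metrics. Thus $w_a\circ\Phi-w_a$ is a compactly supported $g$-harmonic function, and it vanishes. So $\Phi$ preserves both $w$ and $r$, which implies $\Phi^*\lambda=\lambda$. Differentiating the second identity in (7) now gives $-d\lambda=d\lambda$, a contradiction. $\square$

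For Theorem 2 we need two lemmas. Denote by $A_g^\mu$ and $H_g^\mu$ the results of applying $P_\mu$ to $A_g(k,\theta,\omega)$ in $\theta$ and to $H_g(s,p,q)$ in $p$. Both functions are smooth, so their Fourier series along the torus orbits converge pointwise:

$$A_g=\sum_{\mu\in\mathbb Z^d}A_g^\mu,\qquad H_g=\sum_{\mu\in\mathbb Z^d}H_g^\mu.\tag{8}$$

Any $F\in O(m)$ will be regarded as the map $(w,z)\mapsto(Fw,z)$. Composition with $F$ commutes with $P_\mu$. The first lemma is the intertwining step of the torus action method [6, 8, 14], written for kernels.

**Lemma 1.** *Let $g=g[\lambda]$, $g'=g[\lambda']$ and $\mu\in\mathbb Z^d$. If $F\in O(m)$ satisfies $F^*(\mu\cdot\lambda)=\mu\cdot\lambda'$, then*

$$A^\mu_{g'}(k,\theta,\omega)=A_g^\mu(k,F\theta,F\omega),\qquad H^\mu_{g'}(s,p,q)=H_g^\mu(s,Fp,Fq).\tag{9}$$

*Proof.* By (6) and the orthogonality of $F$,

$$\Delta_{g'}(u\circ F)=(\Delta_gu)\circ F\qquad\text{whenever }u=P_\mu u.\tag{10}$$

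Let $u_\omega$ and $u'_\omega$ be the solutions of (1) for $g$ and $g'$, and put $e_\omega(p)=e^{ik\omega\cdot p}$. By (10), the function $(P_\mu u_{F\omega})\circ F$ solves $\Delta_{g'}u+k^2u=0$. It differs from

$$(P_\mu e_{F\omega})\circ F=P_\mu e_\omega$$

by an outgoing function. The function $P_\mu u'_\omega$ has the same two properties, so the two functions coincide. Comparing their asymptotics (2) gives the first identity in (9).

Both Laplacians are essentially self-adjoint on $C_0^\infty(\mathbb R^n)$ in the same space $L^2(\mathbb R^n)$. Hence $P_\mu C_0^\infty$ is a core for their restrictions to $P_\mu L^2$. By (10), composition with $F$ intertwines these restrictions, and therefore also $e^{s\Delta_g}P_\mu$ and $e^{s\Delta_{g'}}P_\mu$. Passing to the kernels, which are smooth, gives the second identity. $\square$

**Lemma 2.** *Let $a,a'\in V$ satisfy $|a|=|a'|$, and let $x_0\in\mathbb R^N$. Then there exists $F\in O(N)$ such that*

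$$Fx_0=x_0,\qquad F^*\sigma(ac)=\sigma(a'c)\quad\text{for all }c\in\mathbb C.\tag{11}$$

*Proof.* If $a=0$, take the identity. Otherwise we may assume $|a|=|a'|=1$. Put

$$J_1=J(a),\qquad J_2=J(a\mathbf i),\qquad J_3=J_1J_2.$$

The vectors $a$ and $a\mathbf i$ are orthonormal. By (4), the matrices $J_1,J_2,J_3$ are skew-symmetric and orthogonal, and they multiply like the quaternion units.

Consequently, for every unit vector $e$, the vectors $e,J_1e,J_2e,J_3e$ are orthonormal. Their span and its orthogonal complement are invariant under $J_1$ and $J_2$.

Choose a unit vector $e_1$ with $x_0\in\mathbb Re_1$ and form this quadruple for $e_1$. If $N=8$, add the quadruple of a unit vector from the orthogonal complement. We obtain an orthonormal basis of $\mathbb R^N$ that starts with $e_1$. The matrices of $J_1$ and $J_2$ in this basis are given by the quaternion multiplication table, so they do not depend on $a$.

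Construct a second basis in the same way from $a'$, starting with the same $e_1$. Let $F$ map the second basis to the first. Then $Fe_1=e_1$, and

$$F^{-1}J(ac)F=J(a'c)$$

for $c=1$ and $c=\mathbf i$, hence for all $c\in\mathbb C$. Since $F^*\sigma(q)=\langle F^{-1}J(q)Fx,dx\rangle$, we arrive at (11). $\square$

**Proof of Theorem 2.** According to (5),

$$\mu\cdot\lambda^\alpha=\varepsilon\chi\,\sigma\big((\mu_1+\mu_2\tau_\alpha)h\big),\qquad|\mu_1+\mu_2\tau_\alpha|^2=(\mu_1+\mu_2)^2+\mu_2^2.$$

The last expression does not involve $\alpha$. Fix $\alpha,\alpha'\in I$, $\mu\in\mathbb Z^2$ and $x_0\in\mathbb R^N$. Apply Lemma 2 with $a=\mu_1+\mu_2\tau_\alpha$ and $a'=\mu_1+\mu_2\tau_{\alpha'}$, and extend $F$ by the identity in $y$. The function $h$ takes values in $\mathbb C$ and depends only on $r_1,r_2$, while $\chi$ is radial. We thus obtain $F=F_{\mu,x_0}\in O(m)$ such that

$$F^*(\mu\cdot\lambda^\alpha)=\mu\cdot\lambda^{\alpha'},\qquad F(x,y,z)=(x,y,z)\ \text{ for all }x\in\mathbb Rx_0.\tag{12}$$

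To prove (i), choose $x_0$ so that the $x$-components of $\theta$ and $\omega$ lie in $\mathbb Rx_0$. Then $F$ fixes both $\theta$ and $\omega$, and Lemma 1 gives

$$A^\mu_{g_{\alpha'}}(k,\theta,\omega)=A^\mu_{g_\alpha}(k,\theta,\omega)$$

for every $\mu$. Summing by (8), we get (i). Taking for $x_0$ the $x$-component of $p$, we get (ii) in the same way.

For (iii), put $F_\mu=F_{\mu,0}$ and define

$$Uf=\sum_\mu(P_\mu f)\circ F_\mu,\qquad f\in L^2(S^{n-1}).$$

This operator is unitary and independent of $k$. The integral operator $\mathcal A_\alpha$ with kernel $A_{g_\alpha}(k,\cdot,\cdot)$ commutes with the torus action, and $P_\mu\mathcal A_\alpha$ has kernel $A^\mu_{g_\alpha}$. Hence (9) yields $\mathcal A_{\alpha'}=U\mathcal A_\alpha U^{-1}$. The scattering matrices are then conjugate by $U$, and so are their meromorphic continuations in $k$. This proves (iii).

It remains to show that an isometry $\Phi$ with $\Phi^*g_{\alpha'}=g_\alpha$ can exist only if $\alpha=\alpha'$. We do this in three steps.

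*Step 1. The support of the scalar curvature.* Where $r_1r_2>0$, the map $(w,z)\mapsto(w,r_1,r_2)$ is a Riemannian submersion of $g[\lambda]$ onto a Euclidean domain. Its fibres are flat tori.

Apply O'Neill's formula for the scalar curvature [2, 9.37]. Every term other than the squared norm of the integrability tensor depends only on the base metric and the fibre metrics. These terms are therefore the same as for the flat metric $g[0]$, and their sum is zero. Thus

$$\operatorname{scal}g[\lambda]=-\frac14\sum_\nu r_\nu^2\,|d\lambda_\nu|^2,\tag{13}$$

where $|d\lambda_\nu|^2$ is the sum of the squares of all components in an orthonormal frame.

Let $\eta^\alpha_{\nu\kappa}$ be the contraction of $d\lambda_\nu^\alpha$ with $\partial/\partial r_\kappa$. By (5),

$$\eta^\alpha_{1\kappa}=\varepsilon\chi\,\sigma(\partial_{r_\kappa}h),\qquad\eta^\alpha_{2\kappa}=\varepsilon\chi\,\sigma(\tau_\alpha\partial_{r_\kappa}h).\tag{14}$$

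The forms $dw_a$ are orthonormal for $g_\alpha$, so (4) gives

$$\langle\sigma(q),\sigma(q')\rangle_{g_\alpha}=\langle q,q'\rangle|x|^2.\tag{15}$$

Further,

$$\partial_{r_1}h=\beta(r_2-4)\big(\beta'(r_1-2)(r_1+r_2\mathbf i)+\beta(r_1-2)\big).$$

This does not vanish for $2<r_1<3$, $4<r_2<5$. Indeed, if its imaginary part is zero, then $\beta'(r_1-2)=0$, and its real part is positive. Therefore $\eta^\alpha_{11}\ne0$ on a dense subset of

$$\Sigma=\{|w|\le1,\ 2\le r_1\le3,\ 4\le r_2\le5\}.$$

By (13), the support of the scalar curvature of every $g_\alpha$ is exactly $\Sigma$. Hence $\Phi(\Sigma)=\Sigma$.

*Step 2. The isometry preserves the fields $K_\nu$ up to sign.* The complement of $\Sigma$ is connected. Indeed, the set $\{|w|>1\}$ is connected, and any other point outside $\Sigma$ can be joined to it by changing $w$ alone. Both metrics are Euclidean on this complement, so $\Phi$ coincides there with a Euclidean motion $R$. It follows that $R(\Sigma)=\Sigma$.

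The centroid of $\Sigma$ is the origin, so $R$ is linear and commutes with the matrix of second moments

$$|\Sigma|^{-1}\int_\Sigma pp^T\,dp.$$

This matrix is scalar on each of the subspaces of $w$, $z_1$ and $z_2$. The corresponding eigenvalues lie in $(0,1]$, $[2,9/2]$ and $[8,25/2]$, so they are distinct. Thus $R$ preserves the three subspaces, and $R_*K_\nu=\delta_\nu K_\nu$ with $\delta_\nu=\pm1$.

The Killing fields $\Phi_*K_\nu$ and $\delta_\nu K_\nu$ of $g_{\alpha'}$ agree outside $\Sigma$, hence everywhere. Comparing their lengths and their dual forms, as in (7), we get

$$r_\nu\circ\Phi=r_\nu,\qquad\Phi^*d\lambda_\nu^{\alpha'}=\delta_\nu\,d\lambda_\nu^\alpha.\tag{16}$$

*Step 3. An invariant that determines $\alpha$.* For both metrics, $\partial/\partial r_\kappa$ is the gradient of $r_\kappa$. So (16) implies $\Phi^*\eta^{\alpha'}_{\nu\kappa}=\delta_\nu\eta^\alpha_{\nu\kappa}$. Each of the signs $\delta_1,\delta_2$ enters the product

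$$Q_\alpha=\langle\eta_{11}^\alpha,\eta_{21}^\alpha\rangle_{g_\alpha}\,\langle\eta_{11}^\alpha,\eta_{22}^\alpha\rangle_{g_\alpha}$$

twice, whence $Q_{\alpha'}\circ\Phi=Q_\alpha$.

By (16), $\Phi$ maps the set $\Gamma=\{r_1=5/2,\ r_2=9/2\}$ onto itself. On $\Gamma$ we have $\partial_{r_1}h=1$ and $\partial_{r_2}h=\mathbf i$. Formulae (14) and (15) then give

$$Q_\alpha=\varepsilon^4\chi^4|x|^4\,\langle1,\tau_\alpha\rangle\,\langle1,\tau_\alpha\mathbf i\rangle=-\alpha\,\varepsilon^4\chi^4|x|^4\qquad\text{on }\Gamma.$$

Thus $Q_\alpha(\Gamma)$ is the segment with endpoints $0$ and $-c\alpha$, where $c=\varepsilon^4\max(\chi^4|x|^4)>0$ does not depend on $\alpha$. Since $Q_\alpha(\Gamma)=Q_{\alpha'}(\Gamma)$, we conclude that $\alpha=\alpha'$. $\square$

**Remark 2.** The proof depends on the fact that the Fourier component with index $\mu$ feels only the combination $\mu\cdot\lambda$. This allows the map $F$ in (12) to vary with $\mu$ while fixing a prescribed point.

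A scalar coefficient leaves no such freedom. Suppose that for every point $p$ there is a map $F$ that fixes $p$ and carries a potential or an isotropic sound speed $c$ to $c'$. Then $c'(p)=c(Fp)=c(p)$, so $c'=c$. The same applies to the reflections in Theorem 1.

Our examples are therefore consistent with the uniqueness theorems in [13, 15, 16, 18]. They do not settle the backscattering problem for general compactly supported potentials or isotropic sound speeds.

## References

[1] M. I. Belishev, Ya. V. Kurylev, To the reconstruction of a Riemannian manifold via its spectral data (BC-method), *Comm. Partial Differential Equations* 17 (1992), 767–804.

[2] A. L. Besse, *Einstein Manifolds*, Springer, Berlin, 1987.

[3] S. Dyatlov, M. Zworski, *Mathematical Theory of Scattering Resonances*, AMS, Providence, 2019.

[4] G. Eskin, J. Ralston, The inverse backscattering problem in three dimensions, *Comm. Math. Phys.* 124 (1989), 169–215.

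[5] C. S. Gordon, Isospectral closed Riemannian manifolds which are not locally isometric, *J. Differential Geom.* 37 (1993), 639–649.

[6] C. S. Gordon, Isospectral deformations of metrics on spheres, *Invent. Math.* 145 (2001), 317–331.

[7] C. S. Gordon, P. A. Perry, Continuous families of isophasal scattering manifolds, preprint, 2002.

[8] C. S. Gordon, P. A. Perry, D. Schueth, Isospectral and isoscattering manifolds: a survey of techniques and examples, *Contemp. Math.* 387 (2005), 157–179.

[9] A. Kaplan, Fundamental solutions for a class of hypoelliptic PDE generated by composition of quadratic forms, *Trans. Amer. Math. Soc.* 258 (1980), 147–153.

[10] M. Kerker, D.-S. Wang, C. L. Giles, Electromagnetic scattering by magnetic spheres, *J. Opt. Soc. Amer.* 73 (1983), 765–767.

[11] R. Melrose, G. Uhlmann, Generalized backscattering and the Lax–Phillips transform, arXiv:0712.4236.

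[12] L. Oksanen, Rakesh, M. Salo, Rigidity in fixed angle inverse scattering for Riemannian metrics, preprint, 2024.

[13] Rakesh, G. Uhlmann, Uniqueness for the inverse backscattering problem for angularly controlled potentials, *Inverse Problems* 30 (2014), 065005.

[14] D. Schueth, Isospectral metrics on five-dimensional spheres, *J. Differential Geom.* 58 (2001), 87–111.

[15] P. Stefanov, Generic uniqueness for two inverse problems in potential scattering, *Comm. Partial Differential Equations* 17 (1992), 55–68.

[16] P. Stefanov, G. Uhlmann, Inverse backscattering for the acoustic equation, *SIAM J. Math. Anal.* 28 (1997), 1191–1204.

[17] Z. I. Szabó, Locally non-isometric yet super isospectral spaces, *Geom. Funct. Anal.* 9 (1999), 185–214.

[18] J.-N. Wang, Inverse backscattering problem for the acoustic equation in even dimensions, *J. Math. Anal. Appl.* 220 (1998).

[19] V. H. Weston, Theory of absorbers in scattering, *IEEE Trans. Antennas Propag.* 11 (1963), 578–584.
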